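\documentclass[12pt]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\SA}{\textbf{(SA)}}
\newcommand{\APSA}{\textbf{(APSA)}}
\newcommand{\RA}{\mathbf{A}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bk}{\bar{k}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rems}[thm]{Remarks}

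\begin{document}

\title[Arithmetic purity without the affine sieve]{Arithmetic purity of strong approximation without the affine sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Huang proved that strong approximation survives the removal of a closed subset of codimension two for two classes of simply connected $k$-simple groups over a number field $k$:
\begin{enumerate}
\item the isotropic groups, off any one place;
\item the groups containing a form of $\SL_2$ which is non-compact at infinity, off the archimedean places.
\end{enumerate}
They deduced the same for indefinite spin groups and affine quadrics. We derive all of these theorems from the classical strong approximation theorem by an elementary argument. The affine sieve, and the spectral theory behind it, are replaced by the fact that a non-zero integer has at most logarithmically many prime factors.
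\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Strong approximation asks for rational points which satisfy prescribed conditions at finitely many places and are integral at all others, apart from a fixed finite set $S$. For algebraic groups the basic result is the following (cf.\ \cite[Thm.~7.12]{PR94}).

\begin{thm}[Kneser--Platonov]\label{thm:KP}
Let $G$ be a semisimple simply connected group over a number field $k$, and $S$ a finite set of places. If no $k$-simple factor $G'$ of $G$ has $\prod_{v\in S}G'(k_v)$ compact, then $G$ satisfies strong approximation off $S$.
\end{thm}

An integral point of an open subset $G\setminus D$ has to miss $D$ modulo every prime outside a finite set. This is an infinite list of congruence conditions, and Theorem \ref{thm:KP} only lets us impose finitely many. Wittenberg \cite[Question 2.11]{Wit18} asked whether they can all be met when $D$ is small.

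\begin{ques}\label{q:purity}
Does strong approximation off $S$ pass from a smooth variety to the complement of any closed subset of codimension at least two?
\end{ques}

The answer is yes for affine space, by Wei \cite{Wei21} and Cao--Xu \cite{CX18}, and for quasi-split semisimple simply connected groups, by Cao--Liang--Xu \cite{CLX19}. Cao and Huang \cite{CH20} settled the isotropic $k$-simple groups and a class of anisotropic groups which includes the indefinite spin groups. In the anisotropic case they need integral points at which a polynomial is almost prime. These come from the affine sieve of Nevo--Sarnak \cite{NS10}, which combines a combinatorial sieve with a count of lattice points that is uniform over congruence subgroups. That count rests on a spectral gap for automorphic representations.

Later work strengthened the conclusions by further analytic input. Cao and Huang \cite{CH22} obtained asymptotic formulas for affine quadrics over $\mathbb{Q}$. Cao, Huang and Zhang \cite{CHZ25} treated three-dimensional groups and affine quadrics off a single place, using effective equidistribution and again the affine sieve.

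Our aim is to show that the main theorems of \cite{CH20} need no such input. Theorem \ref{thm:KP}, in its qualitative form, is enough.

\subsection{Notation and terminology}
Throughout, $k$ is a number field with algebraic closure $\bk$, ring of integers $\CO_k$ and set of archimedean places $\infty_k$. The completion at a place $v$ is $k_v$, with valuation ring $\CO_v$ when $v$ is finite, and $k_\infty:=\prod_{v\in\infty_k}k_v$. For a finite set of places $S$, we write $\CO_{k,S}$ for the $(S\cup\infty_k)$-integers and $\RA_k^S$ for the adeles with the components in $S$ omitted.

\begin{defi}
A $k$-variety $X$ satisfies \emph{strong approximation}, or \SA, off $S$ if $X(k)$ is dense in the image of $X(\RA_k)\to X(\RA_k^S)$. It satisfies \emph{arithmetic purity of strong approximation}, or \APSA, off $S$ if $X\setminus D$ satisfies \SA\ off $S$ for every closed $D\subset X$ of codimension at least two.
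\end{defi}

A semisimple $k$-group is \emph{$k$-simple} if it is non-trivial and its proper closed normal $k$-subgroups are finite. It is \emph{$k$-isotropic} if it contains a non-trivial $k$-split torus.

\subsection{Main results}
We give new proofs of the following three statements, which are \cite[Thms.~1.4, 1.6 and 1.7]{CH20}.

\begin{thm}\label{thm:iso}
A semisimple simply connected group which is $k$-simple and $k$-isotropic satisfies \APSA\ off $v_0$, for every place $v_0$ of $k$.
\end{thm}

\begin{thm}\label{thm:spin}
Let $q$ be a non-degenerate quadratic form over $k$ in $n\geqslant3$ variables, isotropic at some archimedean place. The following varieties satisfy \APSA\ off $\infty_k$:
\begin{enumerate}
\item[(i)] the group $\Spin(q)$;
\item[(ii)] the affine quadric $q=a_0$, for $n\geqslant4$ and any $a_0\in k^\times$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:aniso}
Let $G$ be a semisimple simply connected $k$-simple group. Suppose that $G$ has a closed three-dimensional semisimple simply connected $k$-subgroup $H$ with $H(k_\infty)$ non-compact. Then $G$ satisfies \APSA\ off $\infty_k$.
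\end{thm}

\begin{rems}\hfill
\begin{enumerate}
\item For the groups we use Theorem \ref{thm:KP}, strong approximation for $\Ga$, and textbook facts about algebraic groups. To pass to quadrics we also use the Hasse--Minkowski theorem and the vanishing theorems of Kneser and Lang recalled in \S\ref{se:spin}. No earlier result on Question \ref{q:purity} is used.
\item We do not recover the later refinements in \cite{CH22} and \cite{CHZ25}.
\end{enumerate}
\end{rems}

\subsection{Strategies and organization of the paper}
In Section \ref{se:iso} we argue by Noetherian induction on the removed set $D$. For a suitable $a\in G(k)$, the set $D\cap a^{-1}D$ is smaller than $D$. Induction gives a point $g$ such that, at each prime, one of $g$ and $ag$ misses $D$. It then suffices to approximate an adelic point equal to $ag$ at finitely many places and to $g$ at the others. If $a$ lies in a copy of $\Ga$ this is immediate, and Theorem \ref{thm:iso} follows.

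In the anisotropic case, treated in Section \ref{se:aniso}, we approximate inside a translate of a quadric surface $\Sigma\subset H$. Only finitely many points of $\Sigma$ have to be avoided modulo all primes. We avoid them with a matrix of the form $c^mQ^lc^{-m}$. The exponents are found in Section \ref{se:powers}, by one averaging over $m$ and one union bound over $l$. Section \ref{se:quad} deduces Theorems \ref{thm:aniso} and \ref{thm:spin}.

Two ideas come from \cite{CH20}. The first is to shrink $D$ by moving it with a conjugate of a subgroup \cite[\S2]{CH20}, an argument for which the authors acknowledge Harpaz. We use a single element of the subgroup, so that no quotient or fibration is needed. The second is to escape from $D$ along the powers of an element of infinite order \cite[\S4]{CH20}. Counting the primes at which an element has a given order, as we do in Section \ref{se:powers}, is a classical device going back at least to Romanoff \cite{Rom34}. The new ingredients are the surface $\Sigma$, which fixes the points to be avoided before $Q$ is chosen, and a choice of $l$ which leaves only a sparse set of primes to be considered.

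\subsection{Some more notation and conventions}
Subgroups and subvarieties are defined over $k$. For a linear group $G$ we fix an embedding in a general linear group, and let $\CG$ be its closure in that group over $\CO_k$. For a closed $D\subset G$, we write $\overline D$ for its closure in $\CG$.

We use two standard facts about adelic points (cf.\ \cite{Con12}). Morphisms of varieties induce continuous maps on them. For any integral model $\CX$ of $X$, the sets
\[
\prod_{v\in T\setminus S}W_v\times\prod_{v\notin T}\CX(\CO_v),
\]
with $T$ finite and sufficiently large and $W_v\subset X(k_v)$ open, form a basis of the topology of $X(\RA_k^S)$. We also use that a non-empty open subset of $X(k_v)$ is Zariski dense when $X$ is smooth and geometrically irreducible. The notation $f\ll g$ means $f=O(g)$.

\section{Isotropic case}\label{se:iso}

Let $G$ be a semisimple $k$-group and $S$ a finite set of places. For $a\in G(k)$ and a finite set of places $V$ disjoint from $S$, let $a_V\in G(\RA_k^S)$ be the point with component $a$ at the places of $V$ and $1$ elsewhere.

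\begin{defi}\label{def:adm}
An element $a\in G(k)$ is \emph{$S$-admissible} if the following holds for every open $U\subset G$ whose complement has codimension at least two. There are a dense open subset $G_0\subset U\cap a^{-1}U$ and a finite set of places $T_0\supset S$ such that, for all $g\in G_0(k)$ and all finite $V$ disjoint from $T_0$, the point $a_Vg$ lies in the closure of $U(k)$ in $U(\RA_k^S)$.
\end{defi}

This property is preserved by $k$-automorphisms of $G$, in particular by conjugation under $G(k)$. All three main theorems will come from the next criterion.

\begin{thm}\label{thm:criterion}
Suppose that $G$ satisfies \SA\ off $S$ and has an $S$-admissible element $a$ which lies in no proper closed normal subgroup. Then $G$ satisfies \APSA\ off $S$.
\end{thm}

\subsection{Translates of closed subsets}

\begin{lem}\label{lem:move}
Suppose that $a\in G(k)$ lies in no proper closed normal subgroup, and let $D\subset G$ be closed, non-empty and proper. Then $xD\not\subset D$ for some $G(k)$-conjugate $x$ of $a$.
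\end{lem}

\begin{proof}
If $xD\subset D$, then $xD=D$, because the descending chain of closed sets $x^iD$ becomes stationary. Suppose this holds for every conjugate $x$ of $a$. The Zariski closure of the group they generate then stabilizes $D$. It is normalized by $G(k)$, which is Zariski dense in $G$ \cite[Cor.~18.3]{Bor91}. So it is normal, and hence equal to $G$. But $G$ stabilizes no non-empty proper subset of itself.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion} -- a Noetherian induction}
Let $D\subset G$ be closed of codimension at least two, and put $U:=G\setminus D$ and $\CU:=\CG\setminus\overline D$. We show by Noetherian induction on $D$ that $U(k)$ is dense in $U(\RA_k^S)$. For $D=\varnothing$ this is the hypothesis. Otherwise, by Lemma \ref{lem:move}, we may replace $a$ by a conjugate so that
\[
D':=D\cap a^{-1}D\subsetneq D.
\]
Let $G_0$ and $T_0$ be as in Definition \ref{def:adm}. Any non-empty open subset of $U(\RA_k^S)$ contains a non-empty one of the form
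\[
W=\prod_{v\in T\setminus S}W_v\times\prod_{v\notin T}\CU(\CO_v),
\]
where $T\supsetneq T_0\cup\infty_k$, $a\in\CG(\CO_{k,T})$, and each $W_v$ is open in $G_0(k_v)$.

The scheme $\CU\cup a^{-1}\CU$ is a model of $G\setminus D'$ over $\CO_{k,T}$. The induction hypothesis therefore gives $g\in G(k)$ such that
\[
g\in W_v\quad(v\in T\setminus S),\qquad\qquad g\in\CU(\CO_v)\ \text{ or }\ ag\in\CU(\CO_v)\quad(v\notin T).
\]
The first condition implies $g\in G_0(k)\subset U(k)$, so the set $V:=\{v\notin T: g\notin\CU(\CO_v)\}$ is finite. By construction $a_Vg\in W$. Since $a$ is $S$-admissible, $W$ meets $U(k)$. \qed

\subsection{Proof of Theorem \ref{thm:iso}}
Let $G$ be the group in the statement and $S:=\{v_0\}$. As $G$ contains a split torus, $G(k_{v_0})$ is non-compact, and $G$ satisfies \SA\ off $S$ by Theorem \ref{thm:KP}. Moreover $G$ has a proper parabolic subgroup \cite[\S20]{Bor91}, whose unipotent radical contains a subgroup $H\simeq\Ga$. Take $a\neq1$ in $H(k)$. It has infinite order, so it lies in no proper closed normal subgroup of $G$.

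By Theorem \ref{thm:criterion} it remains to check that $a$ is $S$-admissible. Let $U=G\setminus D$ with $D$ of codimension at least two. Then $\dim(H\cdot D)<\dim G$. Let $G_0$ be the complement of the Zariski closure of $H\cdot D$, and let $T_0:=S$. For $g\in G_0(k)$, the map $x\mapsto xg$ is a morphism $H\to U$. Since $H(k)$ is dense in $H(\RA_k^S)$, which contains $a_V$, the point $a_Vg$ lies in the closure of $U(k)$. \qed

\section{Powers of a matrix modulo primes}\label{se:powers}

This section contains the substitute for the affine sieve. Let $K$ be a number field and $R$ a ring of $S$-integers of $K$, for some finite set $S$. By a \emph{prime} $\fp$ we mean a maximal ideal of $R$.

\subsection{Main result}

\begin{thm}\label{thm:powers}
Let $N\geqslant1$ be an integer, $c\in\SL_2(R)$, and $Z\subset\SL_2(R)$ a finite set. Write $z_m:=c^{-m}zc^m$. Assume that every $z\in Z$
\begin{enumerate}
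\item[(a)] has infinite order and is not congruent to $1$ modulo any prime;
\item[(b)] commutes with none of the $z_m$, $m\geqslant1$.
\end{enumerate}
Then there is a finite set of primes $\CF$ with the following property. If $Q\in\SL_2(R)\setminus\{\pm1\}$ is congruent to $1$ modulo each prime in $\CF$, then there are positive integers $m$ and $l$ with $l\equiv1\bmod N$ such that
\[
Q^l\not\equiv z_m\bmod\fp\qquad\text{for all }z\in Z\text{ and all primes }\fp.
\]
\end{thm}

\subsection{Counting prime divisors}

\begin{lem}\label{lem:count}
Fix a finite subset of $\SL_2(R)$. If $x\neq y$ are products of at most $n$ of its elements, then $x\equiv y\bmod\fp$ for only $O(n)$ primes $\fp$.
\end{lem}

\begin{proof}
Let $s$ be a positive integer clearing the denominators of the given matrices. A non-zero entry $\alpha$ of $s^n(x-y)$ is an algebraic integer whose conjugates have absolute value $e^{O(n)}$. If it lies in $r$ distinct primes, then $2^r\leqslant|N_{K/\mathbb{Q}}(\alpha)|\leqslant e^{O(n)}$.
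\end{proof}

\subsection{Proof of Theorem \ref{thm:powers}}

\subsubsection{Choosing $\CF$}
For a pair $\xi=(z,\fp)$ with $z\in Z$, let $d(\xi)$ be the order of $z$ modulo $\fp$. Let $e(\xi)$ be the least $e\geqslant1$ such that $z$ and $z_e$ commute modulo $\fp$; it exists because $c$ has finite order modulo $\fp$. By (a) and (b) we have $z^n\neq1$ and $zz_n\neq z_nz$ for all $n\geqslant1$. So Lemma \ref{lem:count} gives
\[
\#\{\xi:d(\xi)=n\}\ll n,\qquad \#\{\xi:e(\xi)=n\}\ll n.
\]
Call $\xi$ \emph{critical} if $d(\xi)$ divides a power of $N$. Then
\[
\sum_{\xi\text{ critical}}d(\xi)^{-3/2}\ll\prod_{p\mid N}\bigl(1-p^{-1/2}\bigr)^{-1}<\infty,
\qquad
\sum_{\xi}e(\xi)^{-3}\ll\sum_{n\geqslant1}n^{-2}<\infty.
\]
We can therefore choose a finite set $\CF$ so large that
\begin{equation}\label{eq:tail}
\delta E<\frac1N,\qquad\text{where}\quad
\delta:=\Biggl(\sum_{\substack{\xi=(z,\fp)\text{ critical}\\ \fp\notin\CF}}d(\xi)^{-3/2}\Biggr)^{2/3},\quad
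E:=\Biggl(\sum_\xi e(\xi)^{-3}\Biggr)^{1/3}.
\end{equation}
Now let $Q$ be as in the statement. From here on, implied constants may depend on $Q$. The numbers $\delta$ and $E$ do not.

\subsubsection{Choosing $m$}
Let $P_m$ be the set of pairs $(z,\fp)$ such that $z_m$ is congruent modulo $\fp$ to some power of $Q$. These sets have three properties.
\begin{enumerate}
\item \emph{If $(z,\fp)\in P_m$, then $\fp\notin\CF$.} Otherwise $z_m\equiv1\bmod\fp$, contrary to (a).
\item \emph{We have $\#P_m\ll m$ for all large $m$.} Indeed, the matrices commuting with the non-scalar matrix $Q$ form the commutative algebra $K[Q]$. By (b), for each $z$ there is at most one $m$ with $z_m\in K[Q]$. For the other $m$, apply Lemma \ref{lem:count} to $Qz_m\neq z_mQ$.
\item \emph{If $\xi=(z,\fp)\in P_m\cap P_{m'}$ with $m<m'$, then $m'-m\geqslant e(\xi)$.} Indeed, $z_m$ and $z_{m'}$ commute modulo $\fp$, hence so do $z$ and $z_{m'-m}$.
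\end{enumerate}
Put
\[
\sigma_m:=\sum_{\xi\in P_m\text{ critical}}\frac1{d(\xi)}.
\]
For a large integer $M$, let $P$ be the set of critical pairs in $\bigcup_{M<m\leqslant2M}P_m$. By (2), $\#P\ll M^2$. By (3), a pair $\xi$ belongs to at most $M/e(\xi)+1$ of these $P_m$. H\"older's inequality and (1) now give
\[
\frac1M\sum_{M<m\leqslant2M}\sigma_m
\leqslant\sum_{\xi\in P}\frac1{d(\xi)}\left(\frac1{e(\xi)}+\frac1M\right)
\leqslant\delta E+\frac{\delta\,(\#P)^{1/3}}{M}
=\delta E+O(M^{-1/3}).
\]
In view of \eqref{eq:tail}, we can fix $m$ such that $P_m$ is finite and $\sigma_m<1/N$.

\subsubsection{Choosing $l$}
Take a common multiple of $N$ and of the orders of $Q$ modulo the primes occurring in $P_m$. Write it as $AB$, where $A$ divides a power of $N$ and $B$ is prime to $N$. Then $N\mid A$, and the set
\[
L:=\{1\leqslant l\leqslant AB:\ l\equiv1\bmod N,\ \ l\equiv0\bmod B\}
\]
consists of $A/N$ integers, distinct modulo $A$.

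Say that $\xi=(z,\fp)$ \emph{excludes} $l\in L$ if $Q^l\equiv z_m\bmod\fp$. In that case $\xi\in P_m$, and $z_m^A\equiv Q^{lA}\equiv1\bmod\fp$ because $AB\mid lA$. Thus $d(\xi)\mid A$, and $\xi$ is critical. If $\xi$ also excludes $l'$, then $l-l'$ is divisible by the order of $Q$ modulo $\fp$, which is a multiple of $d(\xi)$. So $\xi$ excludes at most $A/d(\xi)$ elements of $L$.

Altogether at most $A\sigma_m<A/N=\#L$ elements are excluded. Any other $l\in L$ has the required property. \qed

\section{Anisotropic case}\label{se:aniso}

We now find admissible elements without using a subgroup $\Ga$.

\begin{thm}\label{thm:adm}
Let $G$ be a semisimple $k$-group, and $H\subset G$ a closed three-dimensional semisimple simply connected subgroup with $H(k_\infty)$ non-compact. Then some non-central element $a$ of $H(k)$ is $\infty_k$-admissible in $G$.
\end{thm}

\subsection{Overview of the proof}
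In \textbf{Step I} we construct $a$ and a surface $\Sigma\subset H$ through $1$ and $a$. The surface is stable under taking powers and under conjugation by an integral element $c$ of infinite order. In \textbf{Step II} we reduce to approximating $a_V$ on the complement of a finite set $Z\subset\Sigma$. \textbf{Step III} translates this into congruences. In \textbf{Step IV}, Theorem \ref{thm:KP} provides a point $Q\in\Sigma(k)$ satisfying finitely many of them, and Theorem \ref{thm:powers} turns it into a point satisfying them all.

\subsection{Proof of Theorem \ref{thm:adm}}
The group $H$ is a form of $\SL_2$, so it is the group of elements of reduced norm one in a quaternion algebra over $k$. Write $\tr$ for the reduced trace and $\CH$ for the closure of $H$ in $\CG$. By Theorem \ref{thm:KP}, $H$ satisfies \SA\ off $\infty_k$.

\medskip
\textbf{Step I: Constructing the surface.}

The group $\CH(\CO_k)$ is dense in $\CH(\CO_v)$ for any finite $v$, hence Zariski dense in $H$. Only finitely many elements of $k$ have the form $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity. So there is $c\in\CH(\CO_k)$ whose eigenvalues $\lambda^{\pm1}$ are not roots of unity. The quaternion $j:=c-c^{-1}$ is invertible and has trace zero. Define
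\[
\Sigma:=\{x\in H:\tr(xj)=0\}.
\]
Identify the quaternion algebra over $\bk$ with the $2\times2$ matrices in such a way that $c=\diag(\lambda,\lambda^{-1})$. Then
\begin{equation}\label{eq:Sigma}
\Sigma(\bk)=\left\{\begin{pmatrix}t&u\\ w&t\end{pmatrix}:\ t^2-uw=1\right\}.
\end{equation}
Thus $\Sigma$ is a surface, stable under conjugation by $c$. It is also stable under $x\mapsto x^l$, since $x^l$ is a linear combination of $1$ and $x$.

Consider the $k$-morphism
\[
\phi:H\to H,\qquad\phi(h):=hjh^{-1}j^{-1},
\]
which is the usual Cartan map of the involution $h\mapsto jhj^{-1}$. We have $\phi(1)=1$, and $\phi$ takes values in $\Sigma$ because $\tr(\phi(h)j)=\tr(j)=0$. By Zariski density there is $b\in H(k)$ with $bjb^{-1}\neq\pm j$. We shall prove the theorem for
\[
a:=\phi(b)\neq\pm1,\qquad T_0:=\infty_k\cup\{v\notin\infty_k:a\notin\CH(\CO_v)\}.
\]

\medskip
\textbf{Step II: Reducing to finitely many points.}

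Let $U=G\setminus D$ with $D$ closed of codimension at least two. The variety
\[
\{(x,g)\in\Sigma\times G:xg\in D\}\simeq\Sigma\times D
\]
has dimension at most $\dim G$. Its projection to $G$ is therefore finite over some dense open subset $G_0$, with at most $r$ geometric points in each fibre, say.

Only finitely many roots of unity have degree at most $2r$ over $k$. Let $C\subset\Sigma$ be the closed set of elements having one of them as an eigenvalue. In the coordinates \eqref{eq:Sigma}, $t$ takes finitely many values on $C$, so $\dim C\leqslant1$ and $\dim(C^{-1}\cdot D)<\dim G$. We shrink $G_0$ so that it is disjoint from $C^{-1}\cdot D$ and contained in $U\cap a^{-1}U$.

Now fix $g\in G_0(k)$ and a finite set of places $V$ disjoint from $T_0$. Put
\[
Z:=\Sigma\cap Dg^{-1},\qquad X:=\Sigma\setminus Z.
\]
The variety $X$ contains $1$ and $a$, and $x\mapsto xg$ is a morphism $X\to U$. It therefore suffices to show that every neighbourhood $W$ of $a_V$ in $X(\RA_k^{\infty_k})$ meets $X(k)$. We may assume $V\neq\varnothing$, since otherwise $a_V=1$ is rational.

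The set $Z(\bk)$ is Galois stable and has at most $r$ elements. So the eigenvalues of any $z\in Z(\bk)$ have degree at most $2r$ over $k$. As $z\notin C$, they are not roots of unity. In particular $z$ has infinite order, and its coordinates in \eqref{eq:Sigma} satisfy $uw=t^2-1\neq0$. For $m\geqslant1$ and $z_m=c^{-m}zc^m$ we get
\begin{equation}\label{eq:noncomm}
zz_m-z_mz=uw\,(\lambda^{2m}-\lambda^{-2m})\begin{pmatrix}1&0\\0&-1\end{pmatrix}\neq0.
\end{equation}

\medskip
\textbf{Step III: Choosing integral models.}

Choose a finite extension $K/k$ over which the identification $H_{\bk}=\SL_2$ and all points of $Z$ are defined. Let $T\supset\infty_k\cup V$ be a finite set of places, and $R$ the integral closure of $\CO_{k,T}$ in $K$. Put $\CX:=\overline\Sigma\setminus\overline Z$ and write $a_V=(x_v)_v$, so that $x_v\in\CH(\CO_v)$ for every finite $v$. For $T$ large enough the following hold.
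\begin{enumerate}
\item[(i)] The identification extends to $\CH_R=\SL_{2,R}$. Every $z\in Z(K)$ lies in $\SL_2(R)$ and is not congruent to $1$ modulo any prime of $R$.
\item[(ii)] There are open normal subgroups $\Phi_v\subset\CH(\CO_v)$, for $v\in T\setminus\infty_k$, such that
\[
W\supset\prod_{v\in T\setminus\infty_k}\bigl(x_v\Phi_v\cap\Sigma(k_v)\bigr)\times\prod_{v\notin T}\CX(\CO_v).
\]
\end{enumerate}
We take the $\Phi_v$ so small that $\pm1\notin a\Phi_v$ for $v\in V$. By (i), $\overline Z$ becomes over $R$ the union of the sections $z\in Z(K)$. So, by (ii), it is enough to find $x\in\Sigma(k)\cap\CH(\CO_{k,T})$ such that
\begin{align}
&x\in x_v\Phi_v&&\text{for all }v\in T\setminus\infty_k,\label{eq:goal1}\\
&x\not\equiv z\bmod\fp&&\text{for all }z\in Z(K)\text{ and all primes }\fp\text{ of }R.\label{eq:goal2}
\end{align}

\medskip
\textbf{Step IV: Avoiding $Z$ at every prime.}

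Let $N$ be the product of the indices $[\CH(\CO_v):\Phi_v]$ for $v\in T\setminus\infty_k$. We apply Theorem \ref{thm:powers} to the integer $N$, the matrix $c^N$ and the set $Z(K)$. Hypothesis (a) holds by Step II and (i), and hypothesis (b) holds by \eqref{eq:noncomm}. We obtain a finite set $\CF$ of primes of $R$. The places of $k$ below them lie outside $T$.

Since $a_V=\phi(b_V)$ and $H(k)$ is dense in $H(\RA_k^{\infty_k})$, the point $a_V$ lies in the closure of $\phi(H(k))\subset\Sigma(k)$ in $H(\RA_k^{\infty_k})$. As $x_v=1$ for $v\notin T$, there is thus $Q\in\Sigma(k)\cap\CH(\CO_{k,T})$ with
\[
Q\in x_v\Phi_v\quad(v\in T\setminus\infty_k),\qquad\qquad Q\equiv1\bmod\fp\quad(\fp\in\CF).
\]
The condition at any place of $V$ shows that $Q\neq\pm1$. Theorem \ref{thm:powers} now gives integers $m$ and $l\equiv1\bmod N$ such that
\[
x:=c^{Nm}\,Q^l\,c^{-Nm}
\]
satisfies \eqref{eq:goal2}. By Step I, $x\in\Sigma(k)\cap\CH(\CO_{k,T})$. Finally, each group $\CH(\CO_v)/\Phi_v$ has order dividing $N$. In it we have $c^N=1$ and $Q^l=Q$, so $x$ satisfies \eqref{eq:goal1} as well. \qed

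\section{Affine quadrics}\label{se:quad}

It remains to combine Theorems \ref{thm:criterion} and \ref{thm:adm}, and to descend from spin groups to quadrics.

\subsection{Proof of Theorem \ref{thm:aniso}}
The group $G(k_\infty)$ has the non-compact closed subgroup $H(k_\infty)$, so $G$ satisfies \SA\ off $\infty_k$ by Theorem \ref{thm:KP}. Let $a$ be given by Theorem \ref{thm:adm}. A closed normal subgroup of $G$ containing $a$ meets $H$ in a non-central normal subgroup, and therefore contains $H$. Since $G$ is $k$-simple, it equals $G$. So Theorem \ref{thm:criterion} applies. \qed

\subsection{Proof of Theorem \ref{thm:spin}}\label{se:spin}
(i) Diagonalize $q$, and let $v_0$ be an archimedean place at which it is isotropic. Choose three of the diagonal coefficients, including two of opposite signs at $v_0$ if $v_0$ is real. They define a ternary subform $q'$ which is isotropic at $v_0$. Then $H:=\Spin(q')$ is a three-dimensional semisimple simply connected subgroup of $G:=\Spin(q)$, and $H(k_\infty)$ is non-compact.

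If $G$ is $k$-simple, we apply Theorem \ref{thm:aniso}. If not, then $n=4$ and $G$ is a product of two three-dimensional $k$-groups. Over $\bk$, the inclusion $H\subset G$ is the diagonal $\SL_2\subset\SL_2\times\SL_2$. Hence $G\simeq H\times H$, with $H$ embedded diagonally. This group satisfies \SA\ off $\infty_k$, and a non-central element of the diagonal lies in no proper closed normal subgroup. We conclude by Theorems \ref{thm:adm} and \ref{thm:criterion}.

(ii) We use the standard lifting argument. Let $Y$ be the quadric and $U\subset Y$ an open subset whose complement has codimension at least two. If $Y(\RA_k)=\varnothing$ there is nothing to prove. Otherwise the Hasse--Minkowski theorem gives $y\in Y(k)$. The orbit map $\pi:G\to Y$, $g\mapsto gy$, is a torsor under $G_y=\Spin(q|_{y^\perp})$ (cf.\ \cite[\S5.3]{CTX09}), which is semisimple and simply connected since $n-1\geqslant3$. As $\pi$ is flat, the complement of $\widetilde U:=\pi^{-1}(U)$ has codimension at least two. By (i), $\widetilde U(k)$ is dense in $\widetilde U(\RA_k^{\infty_k})$.

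By Kneser's theorem, a torsor under a semisimple simply connected group over a $p$-adic field is trivial \cite[Thm.~6.4]{PR94}. So $\widetilde U(k_v)\to U(k_v)$ is onto for every finite $v$. By Lang's theorem, a torsor under a connected group over a finite field is trivial \cite[Thm.~6.1]{PR94}. With Hensel's lemma, this shows that $\CO_v$-points of $U$ lift to $\CO_v$-points of $\widetilde U$ for almost all $v$. The continuous map $\widetilde U(\RA_k^{\infty_k})\to U(\RA_k^{\infty_k})$ is therefore surjective, and $U(k)$ is dense in $U(\RA_k^{\infty_k})$. \qed

\end{document}
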